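\documentclass[3p]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\intgldim}{\operatorname{int-res-gldim}}

\begin{document}

\begin{frontmatter}
\title{The interval resolution global dimension of commutative grids in any number of parameters}
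\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every persistence module over a finite poset has a finite resolution by interval-decomposable modules. For commutative grids, the largest length needed has so far been determined for two parameters. In this work, we determine it for any number of parameters and any field. For an $m_1\times\cdots\times m_d$ grid with at least three points, it is $\lambda_2+\lambda_3-2$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the coefficients of $\prod_l(1+q+\cdots+q^{m_l-1})$ in decreasing order. The upper bound comes from a sharp Sperner-type inequality for pairs of antichains. We also show that the product of a finite connected poset $\calQ$ with a long or infinite chain has interval resolution global dimension $2|\calQ|-2$. Finally, we show that among grids, the alternating sums attached to interval resolutions can be compressed multiplicities only for chains and ladders.
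\end{abstract}
\end{frontmatter}

\section{Introduction}

In multiparameter persistent homology, data are summarized by representations of a product of chains. With one parameter, such a representation is a direct sum of interval modules. With more parameters this fails, and one can instead resolve the representation by direct sums of interval modules \cite{BOO,BBH,AENY}. The interval resolution global dimension ($\intgldim$) of a poset is the largest length that these resolutions require.

Asashiba, Escolar, Nakashima and Yoshiwaki \cite[Proposition~4.5]{AENY} proved that $\intgldim$ is finite for every finite poset, and made two conjectures on its values for $2$D grids. Blanchette, Desrochers, Hanson and Scoccola \cite{BDHS} proved that it stays bounded on the products of a fixed finite poset with finite chains. Recently, Aoki \cite{Aoki} computed the Ext groups between the simple modules over the endomorphism algebra of the interval modules. This expresses $\intgldim$ as a maximum over certain pairs of intervals. He evaluated the maximum for the $m\times\ell$ grid with $m\ge\ell\ge2$, obtaining $\min\{2\ell,m+\ell-2\}-2$ and settling both conjectures \cite[Theorem~7.1]{Aoki}. To our knowledge, no such formula was known for three or more parameters, even for Boolean lattices.

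In this work, we determine the value for all commutative grids (Theorem~\ref{thm:main}). If $\calP$ is a product of finite chains with at least three points, and $\lambda_1\ge\lambda_2\ge\cdots$ are the sizes of its ranks in decreasing order, then
\[
\intgldim\kk\calP=\lambda_2+\lambda_3-2 .
\]
The quantity to be maximized is the total size of two disjoint antichains, so the easy bound is $\lambda_1+\lambda_2-2$. For two parameters this is off by at most one. For Boolean lattices the gap grows exponentially with the number of parameters. We close it with an inequality for pairs of antichains (Theorem~\ref{thm:sperner}), which is the main new ingredient. Its proof uses one symmetric chain decomposition for each ordering of the coordinates. Whenever a chain meets the antichains too often, we rearrange the ordering to find another chain that meets them too rarely.

We then consider the product of a finite connected poset $\calQ$ with a chain. We show that the bound whose existence is proved in \cite[Theorem~C]{BDHS} equals $2|\calQ|-2$, and we find the exact point of stabilization when $\calQ$ is, for example, a grid (Theorem~\ref{thm:stable}). The same value holds for an infinite chain (Corollary~\ref{cor:infinite}), which gives an affirmative answer to \cite[Question~1]{BDHS}. Lastly, \cite{AENY} relates interval resolutions over commutative ladders to compressed multiplicities, and asks for an extension to larger grids. We give a substitute formula for all finite posets, and show that an extension in terms of multiplicities is impossible (Proposition~\ref{prp:compress}).

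We note what is taken from earlier work. Proposition~\ref{prp:aoki} is a form of Aoki's formula, and Lemma~\ref{lem:lower} generalizes his examples for $2$D grids. We include a short proof of his formula by a Koszul complex; for other uses of Koszul complexes in this subject, see \cite{CGRST,Asa}. The chain decompositions are those of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK} in the description of Greene and Kleitman \cite{GK}, and averaging over orderings is in the spirit of Lubell \cite{Lub}. The passage to infinite chains follows the method of \cite{BDHS,AT}.

\section{Background}

Throughout this paper $\kk$ is a field and $[m]:=\{1,\dots,m\}$. Except in Section~\ref{sec:infinite}, $\calP$ is a finite poset. We identify modules over the incidence algebra $\kk\calP$ with functors from $\calP$ to finite-dimensional vector spaces.

For $X\subseteq\calP$, we write $\up X$ and $\dn X$ for the upset and the downset generated by $X$, and $\Max X$ for the set of maximal elements of $X$. We call $X$ \emph{convex} if $X=\up X\cap\dn X$, and \emph{connected} if it is nonempty and its comparability graph is connected. An \emph{interval} is a connected convex subset. For convex $X$, the module $V_X$ is $\kk$ on $X$ and zero elsewhere, with identity maps inside $X$. It is the direct sum of the \emph{interval modules} $V_I$, where $I$ runs over the connected components of $X$. Finite direct sums of interval modules are called \emph{interval-decomposable}.

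\begin{dfn}
A \emph{right interval-approximation} of $M$ is a morphism $Y\to M$ with $Y$ interval-decomposable, through which every morphism from an interval module to $M$ factors. An \emph{interval resolution} of $M$ is an exact sequence $\cdots\to Y_1\to Y_0\to M\to0$ in which each $Y_i$ is a right interval-approximation of its image. The \emph{interval resolution dimension} of $M$ is the least length of an interval resolution. Its supremum over all $M$ is denoted by $\intgldim\kk\calP$.
\end{dfn}

Let $G$ be the direct sum of all interval modules $V_I$, and set $\La:=\End(G)$. We cite two facts.

\begin{prp}[{\cite[Proposition~3.15]{AENY}, \cite[Lemma~2.1]{EHIS}}]\label{prp:minus2}
If $\calP$ is connected and $|\calP|\ge2$, then $\intgldim\kk\calP=\gldim\La-2$.
\end{prp}

\begin{lem}[{\cite[Proposition~5.5]{BBH}}]\label{lem:hom}
Let $X$ be convex and $J$ an interval. Then $\Hom(V_X,V_J)$ has a basis $(\varphi_K)$ indexed by the intervals $K$ that are downsets of $X$ and upsets of $J$. Here $\varphi_K$ is the identity on $K$ and zero elsewhere.
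\end{lem}

In particular, $\End(V_J)=\kk$. We will also use the following observation.

\begin{lem}\label{lem:unique}
Let $I,J$ be intervals. An interval $K\supseteq\Max I$ that is a downset of $\up I$ and an upset of $J$ exists if and only if $I\subseteq J$. In that case $K=J\cap\up I$.
\end{lem}

\begin{proof}
Such a $K$ contains $I$, being a downset of $\up I$. Being an upset of $J$, it then equals $J\cap\up I$. Conversely, let $I\subseteq J$. Then $J\cap\up I$ is an upset of $J$, and is a downset of $\up I$ because $J$ is convex. It is connected because each of its elements lies above an element of $I$.
\end{proof}

\section{Koszul complexes and pairs of antichains}

In this section, we translate the computation of $\gldim\La$ into a problem on antichains. Fix an interval $S$, and consider the disjoint antichains
\[
A_S:=\Max(\dn S\setminus S),\qquad B_S:=\Max S .
\]
By convexity, $\dn A_S\cap\up S=\emptyset$. For $A\subseteq A_S$ and $B\subseteq B_S$, set
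\[
X(A,B):=\up(S\cup A)\setminus\bigl((\up S\setminus S)\cup B\bigr).
\]
This is a difference of two upsets, so it is convex and $V_{X(A,B)}$ is a subquotient of $V_\calP$. Enlarging $A$ gives a monomorphism between these modules, and enlarging $B$ gives an epimorphism. Each of these maps is the identity on the intersection of the supports, and together they form a commutative cube. With the usual Koszul signs, we obtain a cochain complex $X^\bullet$ with
\[
X^n:=\bigoplus_{|A|+|B|=n}V_{X(A,B)},\qquad X^0=V_S .
\]
Let $L_S$ be the simple top of the projective $\La$-module $\Hom(V_S,G)$.

\begin{lem}\label{lem:koszul}
The complex $\Hom(X^\bullet,G)$ is a projective resolution of $L_S$.
\end{lem}

\begin{proof}
It is enough to show that $\Hom(X^\bullet,V_J)$ is acyclic for each interval $J\neq S$, and that for $J=S$ its homology is $\kk$ in degree $0$. We regard it as a double complex, and first take homology in the direction of $B$.

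Fix $A$. By Lemma~\ref{lem:hom}, a basis is given by the pairs $(B,K)$, where the interval $K$ is a downset of $X(A,\emptyset)$ and an upset of $J$, and $B\subseteq B_S\setminus K$. The differential removes elements from $B$ and preserves $K$. For fixed $K$ we thus get the augmented chain complex of the simplex on $B_S\setminus K$, which is acyclic unless $B_S\subseteq K$.

The set $I:=S\cup A$ is an interval with $\Max I=B_S$. Indeed, if $x<y<z$ with $x,z\in I$ and $y\notin S$, then $y\in\dn S\setminus S$, so $x\notin A_S$; but then $x\in S$, contradicting the convexity of $S$. Moreover, $X(A,\emptyset)$ is a downset of $\up I$. By Lemma~\ref{lem:unique}, a set $K\supseteq B_S$ as above exists exactly when $A\subseteq J$ and $J\cap\up S=S$, and then $K=J\cap\up(S\cup A)$.

Hence all homology vanishes unless $S$ is an upset of $J$. If it is, we are left with one generator $\varphi_{J\cap\up(S\cup A)}$ for each $A\subseteq A_S\cap J$. These generators restrict to one another, so they span the augmented chain complex of the simplex on $A_S\cap J$. For $J=S$ this set is empty, and we get $\kk$ in degree $0$. For $J\ne S$, connectedness gives some $y\in J\setminus S$ in $\dn S$. Any $a\in A_S$ with $a\ge y$ lies in $J$ by convexity, so the complex is acyclic.
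\end{proof}

Define the \emph{pieces} $R_a:=\up a\setminus\up S$ for $a\in A_S$, and $R_b:=\{b\}$ for $b\in B_S$. Each piece $R_\omega$ is connected and contains $\omega$. We call $R_a$ \emph{present} in $X(A,B)$ if $a\in A$, and $R_b$ present if $b\notin B$. Then $X(A,B)$ is the union of $S\setminus B_S$ and the present pieces, and $\omega\in X(A,B)$ if and only if $R_\omega$ is present. A piece \emph{touches} a set $C$ if one of its elements is comparable with, or equal to, an element of $C$.

\begin{dfn}
A pair $(S,C)$ of intervals is \emph{saturated} if $C$ is a connected component of some $X(A,B)$ and every piece touches $C$. All present pieces then lie in $C$, so that $A=A_S\cap C$ and $B=B_S\setminus C$. We call $(A,B)$ the \emph{antichains of} $(S,C)$.
\end{dfn}

\begin{prp}[cf.\ {\cite[Section~6]{Aoki}}]\label{prp:aoki}
The global dimension of $\La$ is the maximum of $|A|+|B|$, where $(A,B)$ runs over the antichains of the saturated pairs.
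\end{prp}

\begin{proof}
By Lemma~\ref{lem:koszul}, $\Ext^*_\La(L_S,L_C)$ is the cohomology of a complex whose basis is the set $\Sigma$ of pairs $(A,B)$ such that $C$ is a component of $X(A,B)$. The pair $(A,B)$ has degree $|A|+|B|$. The differential has entry $\pm1$ between members of $\Sigma$ that are adjacent in the cube, and no other nonzero entries.

Suppose that $\Sigma\ne\emptyset$. Then $C$ is the union of $C\cap(S\setminus B_S)$ and the pieces $R_\omega$ with $\omega\in C$, and no element of $S\setminus B_S$ outside $C$ is comparable with an element of $C$. It follows that $(A,B)\in\Sigma$ if and only if
\begin{itemize}
\item $R_\omega$ is present whenever $\omega\in C$, and
\item $R_\omega$ is not present whenever $\omega\notin C$ and $R_\omega$ touches $C$.
\end{itemize}
Thus $\Sigma$ is a face of the cube, whose free coordinates correspond to the pieces not touching $C$. If there is a free coordinate, the complex is the cone of an isomorphism, and is acyclic. Otherwise $(S,C)$ is saturated and $\Sigma$ is a single pair $(A,B)$, giving $\kk$ in degree $|A|+|B|$. The assertion follows, since $\gldim\La$ is the largest degree of a nonzero Ext group between simple modules.
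\end{proof}

For upper bounds, we retain only the following local property.

\begin{dfn}
A pair $(A,B)$ of antichains is \emph{separated} if $\dn A\cap\up B=\emptyset$, every element of $A$ has an upper cover outside $\up B$, and every element of $B$ has a lower cover outside $\dn A$.
\end{dfn}

\begin{lem}\label{lem:upper}
Let $(A,B)$ be the antichains of a saturated pair $(S,C)$. Then one of the following holds.
\begin{enumerate}
\item The pair $(A,B)$ is separated.
\item $C=A=\{a\}$, and $B=\Max S$ consists of upper covers of $a$.
\item $S=B=\{b\}$, and $A$ consists of lower covers of $b$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\dn A\cap\up B\subseteq\dn A\cap\up S=\emptyset$. Each $a\in A$ is minimal in the interval $C$. So unless $C=\{a\}$, it has an upper cover in $C$, and $C$ is disjoint from $\up B$. Each $b\in B$ is maximal in $S$. So unless $S=\{b\}$, it has a lower cover in $S$, and $S$ is disjoint from $\dn A$.

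If $S=\{b\}$ with $b\in B$, then $A_S$ is the set of lower covers of $b$, and (3) holds. If $C=\{a\}$ with $a\in A$, then $A=\{a\}$ and $B=B_S$. Each $b\in B$ touches $C$, so $a<b$. An element strictly between $a$ and $b$ would lie in $S\setminus B\subseteq X(A,B)$, which is impossible as $\{a\}$ is a component. Thus (2) holds.
\end{proof}

\begin{lem}\label{lem:lower}
Let $\rho\colon\calP\to\mathbb Z$ be strictly order-preserving, and let $p<q$ be integers. Assume that each $x$ with $\rho(x)>p$ lies above an element of value $\rho(x)-1$, and that each $x$ with $\rho(x)<q$ lies below an element of value $\rho(x)+1$. If $S:=\{p<\rho\le q\}$ and $C:=\{p\le\rho<q\}$ are connected, then
\[
\gldim\La\ge|\rho^{-1}(p)|+|\rho^{-1}(q)| .
\]
\end{lem}

\begin{proof}
Both sets are intervals, $\up S=\{\rho>p\}$ and $\dn S=\{\rho\le q\}$. Hence $A_S=\rho^{-1}(p)$ and $B_S=\rho^{-1}(q)$. All pieces are singletons and touch $C$, and $X(A_S,B_S)=C$. Now apply Proposition~\ref{prp:aoki}.
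\end{proof}

\section{Computation of the interval resolution global dimension of commutative grids}

Throughout this section,
\[
\calP=\{0,\dots,n_1\}\times\cdots\times\{0,\dots,n_d\},\qquad n_l\ge1 .
\]
We set $r:=n_1+\cdots+n_d$ and $s:=\lfloor r/2\rfloor$, and assume that $r\ge2$. The rank of $x\in\calP$ is $|x|:=x_1+\cdots+x_d$, and $e_1,\dots,e_d$ are the unit vectors. Let $W_j$ be the number of elements of rank $j$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the numbers $W_0,\dots,W_r$ in decreasing order, with repetitions.

\begin{thm}\label{thm:main}
Over any field $\kk$, we have
\[
\intgldim\kk\calP=\lambda_2+\lambda_3-2=W_{s-1}+W_{s+1}-2 .
\]
\end{thm}

The proof rests on the following inequality. It is attained by the ranks $s-1$ and $s+1$.

\begin{thm}\label{thm:sperner}
Every separated pair $(A,B)$ of antichains in $\calP$ satisfies $|A|+|B|\le\lambda_2+\lambda_3$.
\end{thm}

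\subsection{Symmetric chains}

We recall the construction of \cite{GK} in terms of lattice paths. An \emph{ordering} is a word $\sigma$ in which each of the letters $1,\dots,d$ occurs once. For $x\in\calP$, the \emph{block} of the letter $l$ consists of $x_l$ down-steps followed by $n_l-x_l$ up-steps, each changing the height by one. Its \emph{valley} is the point reached after the down-steps. The \emph{path} of $(x,\sigma)$ is the concatenation of the blocks in the order $\sigma$, and its \emph{junctions} are the endpoints of the blocks. The path ends $r-2|x|$ higher than it starts. The starting height may be chosen freely.

Suppose that the path ends strictly above its minimum. The step leaving the last minimum point is then the first up-step of some block $j$. Turning it into a down-step gives the path of $x+e_j$, which we call the \emph{successor} of $x$. Similarly, suppose that the path starts strictly above its minimum. The step arriving at the first minimum point is then the last down-step of a block, and turning it into an up-step gives the \emph{predecessor} of $x$.

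Keep the starting height at $0$. Passing to the successor lowers the minimum by one, and the altered step becomes the one arriving at the first minimum point. Passing to the predecessor undoes this, and conversely. So $\calP$ is partitioned into saturated chains, which we call \emph{$\sigma$-chains}. If such a chain has bottom $x$ and top $y$, then the minimum is $0$ for $x$ and $r-2|y|$ for $y$. Therefore $|y|-|x|=2|y|-r$, that is, $|x|+|y|=r$.

The sets of ranks met by the $\sigma$-chains are thus nested, and exactly $\lambda_t$ of the chains have at least $t$ elements. A chain has at least two elements if and only if it meets rank $s+1$, and at least three if and only if it meets rank $s-1$. Summing over the $\sigma$-chains $\gamma$, we get
\begin{equation}\label{eq:count}
\sum_\gamma\min\{2,|\gamma|-1\}=\lambda_2+\lambda_3=W_{s+1}+W_{s-1}.
\end{equation}

We also need a symmetry. The map $x\mapsto x^*:=(n_l-x_l)_l$ reverses the order of $\calP$. If $\sigma^*$ is the reverse of $\sigma$, then the path of $(x^*,\sigma^*)$ is that of $(x,\sigma)$ traversed backwards. Hence $*$ sends $\sigma$-chains to $\sigma^*$-chains. It also sends a separated pair $(A,B)$ to the separated pair $(B^*,A^*)$.

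\subsection{Proof of Theorem~\ref{thm:sperner}}

Call a chain \emph{long} if it has at least three elements, and \emph{short} otherwise. Short $\sigma$-chains have one element if $r$ is even, and two if $r$ is odd. Among the pairs $(\sigma,\gamma)$, where $\sigma$ is an ordering and $\gamma$ is a $\sigma$-chain, consider the sets
\begin{align*}
\calE&:=\{(\sigma,\gamma)\mid\gamma\text{ is short and }\gamma\subseteq A\cup B\},\\
\calM_A&:=\{(\sigma,\gamma)\mid\gamma\text{ is long and }\gamma\cap A=\emptyset\},\\
\calM_B&:=\{(\sigma,\gamma)\mid\gamma\text{ is long and }\gamma\cap B=\emptyset\}.
\end{align*}
A chain meets each of $A$ and $B$ at most once. Summing $|\gamma\cap(A\cup B)|$ over all $(\sigma,\gamma)$ and using \eqref{eq:count}, we obtain
\[
d!\,(|A|+|B|)\le d!\,(\lambda_2+\lambda_3)+|\calE|-|\calM_A|-|\calM_B| .
\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
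|\calE|\le|\calM_A|+|\calM_B| .
\end{equation}
We recognize members of $\calM_B$ by the following test.
\begin{itemize}
\item[($\dagger$)] Let $x\notin\up B$. If $x$ has no successor, or if its successor is strictly above an element of $B$, then the chain through $x$ is disjoint from $B$.
\end{itemize}
This holds because the elements below $x$ are outside $\up B$, and $B$ is an antichain.

\medskip\noindent\emph{The forward rearrangement.}
Let $(\sigma,\gamma)\in\calE$, and assume that the bottom $a$ of $\gamma$ lies in $A$. Then $|a|=s$. Started at height $0$, the path of $(a,\sigma)$ is nonnegative and ends at $\varepsilon:=r-2s\in\{0,1\}$. We call it the \emph{old path}. Let $i$ be the first letter of $\sigma$ such that $a+e_i\in\calP\setminus\up B$. This letter exists because $(A,B)$ is separated. Set
\[
x:=a+e_i,\qquad \sigma=u\,i\,v ,
\]
and let $t$ be the height of the old path at the end of $u$. Write $u=u_0u_1$, where $u_0$ is the longest prefix of $u$, possibly empty, at whose end the old path has height $0$. Define
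\begin{equation}\label{eq:forward}
\sigma':=u_0\,i\,v\,u_1 .
\end{equation}
Start the path of $(x,\sigma')$ at height $t+2$. This \emph{new path} has the following form.
\begin{enumerate}
\item[(F1)] Along $u_0$ it stays at heights at least $t+2$, and it returns to $t+2$.
\item[(F2)] The valley of block $i$ is at height $t+1-a_i$. This is less than $t+2$, and is at least $1$ since the old path is nonnegative. The block ends at height $t+n_i-2a_i$, as it does in the old path.
\item[(F3)] Along $v$ it coincides with the old path, and ends at height $\varepsilon$.
\item[(F4)] Along $u_1$ it is the old path raised by $\varepsilon$. In particular it stays at heights at least $\varepsilon$, and all junctions after the start of $u_1$ are strictly higher than $\varepsilon$.
\end{enumerate}
Let $\gamma'$ be the $\sigma'$-chain through $x$. Whenever the new path has minimum $0$, the pair $(\sigma',\gamma')$ determines $(\sigma,\gamma)$, as follows. The element $x$ is the member of $\gamma'$ of rank $s+1$. By (F1) and (F2), $i$ is the first letter whose block goes below the starting height. This determines $a$ and $u_0$. By (F3) and (F4), $u_1$ is the suffix starting at the last junction whose height exceeds the minimum by exactly $\varepsilon$. This determines $v$, and hence $\sigma$.

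\medskip\noindent\emph{The case of even $r$.}
Here $\calE$ is the disjoint union of $\calE_A$ and $\calE_B$, according to whether the single element of $\gamma$ is in $A$ or in $B$. Apply \eqref{eq:forward} to $(\sigma,\{a\})\in\calE_A$. The new path is nonnegative and has height $0$ at the end of $v$, so its minimum is $0$. The step leaving its last minimum point, if there is one, belongs to a block $j$ of $u_1$.

Thus either $x$ has no successor, or its successor is $x+e_j$, where $j$ precedes $i$ in $\sigma$. In the latter case $a+e_j\in\calP$, so the choice of $i$ gives $a+e_j\in\up B$. Hence $x+e_j$ is strictly above an element of $B$. By ($\dagger$), $\gamma'$ is disjoint from $B$. It is long, because it meets rank $s+1$ and $r$ is even. We have obtained an injection $\calE_A\to\calM_B$. The symmetry $*$ gives $|\calE_B|\le|\calM_A|$, and \eqref{eq:goal} follows.

\medskip\noindent\emph{The case of odd $r$.}
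Let $(\sigma,\gamma)\in\calE$. Since $A$ and $B$ are antichains and $\dn A\cap\up B=\emptyset$, we have $\gamma=\{a,a+e_j\}$ with $a\in A$ and $a+e_j\in B$. The last point of height $0$ on the old path is the valley of block $j$. Define $i,x,u,v,t$ as above, and note that $i\ne j$.

We will construct an ordering for which the successor of $x$ is $x+e_j$. As $x+e_j>a+e_j\in B$, the chain through $x$ is then disjoint from $B$ by ($\dagger$). It is long, because it meets rank $s+2$. So it gives a member of $\calM_B$.

Suppose first that $j$ occurs in $v$, and take $\sigma'$ as in \eqref{eq:forward}. By (F1)--(F4) with $\varepsilon=1$, the new path has minimum $0$, and its last minimum point is the valley of block $j$. So the successor of $x$ is $x+e_j$. As shown above, this assignment is injective.

Suppose next that $j$ occurs in $u$. The old path then has height at least $1$ along all of $i\,v$; in particular $t-a_i\ge1$. Write $v=v_1v_0$, where $v_1$ is the shortest prefix of $v$, possibly empty, such that the old path has height $1$ at the end of $u\,i\,v_1$. Define
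\[
\sigma'':=v_0\,i\,v_1\,u ,
\]
and start the path of $(x,\sigma'')$ at height $t+1$. It has the following form.
\begin{enumerate}
\item[(B1)] Along $v_0$ it is the old path raised by $t$. So it stays at heights at least $t+1$, and returns to $t+1$.
\item[(B2)] The valley of block $i$ is at height $t-a_i$, which is at least $1$ and less than $t+1$. The block ends one lower than in the old path.
\item[(B3)] Along $v_1$ it is the old path lowered by one. So it stays nonnegative, and the end of $i\,v_1$ is the first junction of height $0$.
\item[(B4)] Along $u$ it coincides with the old path.
\end{enumerate}
Again the minimum is $0$ and is last attained at the valley of block $j$, so the successor of $x$ is $x+e_j$. This assignment is also injective. Indeed, the chain determines $x$. The letter $i$ is the first one whose block goes below the starting height, which determines $a$ and $v_0$. Finally, $u$ is the suffix starting at the first junction of minimum height, which determines $v_1$ and $\sigma$.

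Thus $\calE$ is the union of two subsets, each of which injects into $\calM_B$. Hence $|\calE|\le2|\calM_B|$. The symmetry $*$ gives $|\calE|\le2|\calM_A|$, and adding the two inequalities proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prp:minus2} and \eqref{eq:count}, we have to show that $\gldim\La=\lambda_2+\lambda_3$.

Any two elements of the same rank $j<r$ are joined by a sequence of moves $x\mapsto x+e_l-e_i$ within $\calP$. The two ends of such a move lie below the element $x+e_l$ of rank $j+1$. Hence the union of any two consecutive ranks is connected. Lemma~\ref{lem:lower}, with $\rho$ the rank, $p=s-1$ and $q=s+1$, now gives $\gldim\La\ge W_{s-1}+W_{s+1}=\lambda_2+\lambda_3$.

Conversely, let $(A,B)$ be the antichains of a saturated pair $(S,C)$. By Proposition~\ref{prp:aoki}, it remains to show that $|A|+|B|\le\lambda_2+\lambda_3$. In case (1) of Lemma~\ref{lem:upper}, this is Theorem~\ref{thm:sperner}. In cases (2) and (3) we have $|A|+|B|\le d+1$. This suffices if $d=1$. It also suffices if $r\ge3$, since then $W_1=W_{r-1}=d$ gives $\lambda_2\ge d$, while $\lambda_3\ge1$.

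There remains $\calP=\{0,1\}^2$, where we must exclude $|A|+|B|=3$. In case (2), this would force $S=\{(1,0),(0,1)\}$. In case (3), it would force $C=\{(1,0),(0,1)\}$. This set is not connected, so the proof is complete. \qed

\begin{exm}
For the $m\times\ell$ grid with $m\ge\ell\ge2$, the pair $(\lambda_2,\lambda_3)$ is $(\ell-1,\ell-1)$, $(\ell,\ell-1)$ or $(\ell,\ell)$, according as $m=\ell$, $m=\ell+1$ or $m\ge\ell+2$. This recovers \cite[Theorem~7.1]{Aoki}, and agrees with the computations in \cite[Example~4.10]{AENY}. For the Boolean lattice of rank $d\ge2$, we obtain
\[
\intgldim\kk([2]^d)=\binom{d}{\lfloor d/2\rfloor-1}+\binom{d}{\lfloor d/2\rfloor+1}-2 .
\]
The table below lists $\intgldim\kk([m]^d)$ for small $m$ and $d$.
\begin{center}
\begin{tabular}{c|ccccc}
 & $d=2$ & $d=3$ & $d=4$ & $d=5$ & $d=6$\\ \hline
$m=2$ & 0 & 2 & 6 & 13 & 28\\
$m=3$ & 2 & 10 & 30 & 88 & 250\\
$m=4$ & 4 & 20 & 78 & 288 & 1090\\
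$m=5$ & 6 & 34 & 158 & 728 & 3370
\end{tabular}
\end{center}
\end{exm}

\section{Products with a totally ordered set}

\subsection{The stable value}

For a finite grid $\calQ$, it is shown in \cite[Theorem~C]{BDHS} that $\intgldim\kk(\calQ\times[m])$ reaches its supremum at $m=4|\calQ|+1$. We now identify the supremum for every connected $\calQ$, and sharpen the threshold.

\begin{thm}\label{thm:stable}
Let $\calQ$ be a finite connected poset with $|\calQ|\ge2$, and let $h$ be the number of elements in a longest chain of $\calQ$. Then
\[
\intgldim\kk(\calQ\times[m])\le2|\calQ|-2 .
\]
Equality holds for $m\ge2h$ and fails for $m\le h+1$. If $\calQ$ has a least element, or if all its maximal chains have $h$ elements, then equality holds exactly when $m\ge h+2$.
\end{thm}

\begin{proof}
An antichain meets each fibre $\{y\}\times[m]$ at most once, so the inequality follows from Propositions~\ref{prp:minus2} and~\ref{prp:aoki}.

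Suppose that equality holds. Then the antichains of some saturated pair satisfy $|A|=|B|=|\calQ|\ge2$, so they are separated by Lemma~\ref{lem:upper}. They are the graphs of strictly order-reversing maps $\alpha,\beta\colon\calQ\to[m]$ with $\alpha<\beta$. Let $y$ be the top of a longest chain of $\calQ$. The only possible upper cover of $(y,\alpha(y))$ is $(y,\alpha(y)+1)$, so $\beta(y)\ge\alpha(y)+2\ge3$. At the bottom of that chain, $\beta$ is therefore at least $h+2$. Hence $m\ge h+2$.

For the lower bound, define $\alpha(y)\in[h]$ to be $h+1$ minus the largest size of a chain with top $y$. Let $g\ge2$ and $m\ge h+g$. We apply Lemma~\ref{lem:lower} to $\rho(y,t):=t-\alpha(y)$, with $p=0$ and $q=g$. Both $\rho^{-1}(0)$ and $\rho^{-1}(g)$ have $|\calQ|$ elements, and the assumptions on $\rho$ are met by changing $t$ by one. As $S$ is a translate of $C$, we only need $C$ to be connected.

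The set $C$ meets each fibre in a nonempty chain. If $y'<y$ and $\alpha(y')-\alpha(y)<g$, then $(y',\alpha(y'))<(y,\alpha(y'))$ are both in $C$. So it suffices that such pairs $y'<y$ connect $\calQ$. This always holds for $g=h$. It holds for $g=2$ if $\calQ$ has a least element, because every other $y$ lies above some $y'$ with $\alpha(y')=\alpha(y)+1$. It also holds for $g=2$ if all maximal chains have $h$ elements, because $\alpha$ then drops by one along each cover.
\end{proof}

\subsection{Infinite chains}\label{sec:infinite}

Let $\calP=T_1\times\cdots\times T_e\times\calQ$, where the $T_l$ are nonempty totally ordered sets and $\calQ$ is a finite poset. As in \cite{BDHS}, we work with finitely presented modules and finitely presented interval modules, and define $\intgldim\kk\calP$ accordingly. For finite nonempty subsets $F_l\subseteq T_l$, set $\calP_F:=F_1\times\cdots\times F_e\times\calQ$. The next statement is proved by the method of \cite{BDHS,AT}.

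\begin{prp}\label{prp:sup}
Every finitely presented module over $\calP$ has a finite interval resolution, and $\intgldim\kk\calP=\sup_F\intgldim\kk\calP_F$.
\end{prp}

\begin{proof}
For $x\in\up\calP_F$, let $\lfloor x\rfloor$ be the largest element of $\calP_F$ below $x$. For a module $N$ over $\calP_F$, let $EN$ be $N\circ\lfloor\cdot\rfloor$ on $\up\calP_F$ and zero elsewhere. The functor $E$ is exact and fully faithful, and sends the projective at a point to the projective at the same point. Hence each finitely presented module has the form $EN$ for all large enough $F$. Moreover, $N$ is interval-decomposable if and only if $EN$ is. Indeed, inverse images of intervals under $\lfloor\cdot\rfloor$ are intervals, and $N$ is the restriction of $EN$.

We claim that $E$ preserves right interval-approximations. Let $Y\to N$ be one, and let $f\colon V\to EN$ be a morphism from a finitely presented interval module. Since $V$ is extended from some $\calP_{F'}\supseteq\calP_F$, we may assume that $\calP$ is finite. The image of $f$ is a quotient of an interval module, hence interval-decomposable, and is supported on $\up\calP_F$. Replacing $V$ by the summands of this image, we may assume that $\calP=\up\calP_F$.

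For $y\in\calP_F$, let $\theta(y)$ be the largest element of $\calP$ with $\lfloor\theta(y)\rfloor=y$. Then $\lfloor x\rfloor\le y$ if and only if $x\le\theta(y)$. This adjunction gives an isomorphism $\Hom(V,EN)\cong\Hom(V\circ\theta,N)$, natural in $N$. The module $V\circ\theta$ is the indicator module of a convex set, so it is interval-decomposable. Thus $f$ factors through $EY$, as claimed.

It follows that $E$ sends interval resolutions to interval resolutions. By the relative version of Schanuel's lemma, a module has interval resolution dimension at most $n$ exactly when the $n$th syzygy in any one interval resolution is interval-decomposable. So $N$ and $EN$ have the same interval resolution dimension, which is finite by Propositions~\ref{prp:minus2} and~\ref{prp:aoki} applied to the components of $\calP_F$.
\end{proof}

Together with Theorems~\ref{thm:main} and~\ref{thm:stable}, this gives the following.

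\begin{cor}\label{cor:infinite}
If $T$ is an infinite totally ordered set and $\calQ$ is a finite connected poset, then
\[
\intgldim\kk(T\times\calQ)=2|\calQ|-2 .
\]
In particular, $\intgldim\kk(\mathbb R\times[m_1]\times\cdots\times[m_d])=2m_1\cdots m_d-2$.
\end{cor}

For disconnected $\calQ$, one takes the maximum over the components. If two of the $T_l$ are infinite, the same results show that the dimension is infinite, as was known for $\mathbb R^n$ (see \cite{BDHS}). This determines $\intgldim$ for every finite product of totally ordered sets.

\section{Relationship between interval resolutions and compressed multiplicities}

Let $\calP$ be finite again, and let $d^{(i)}_J$ be the multiplicity of $V_J$ in the $i$th term of a finite interval resolution of $M$. For an interval $I$, set
\[
c_M(I):=\sum_{J\supseteq I}\ \sum_{i\ge0}(-1)^i d_J^{(i)} .
\]
For commutative ladders, \cite[Theorem~5.5]{AENY} identifies $c_M(I)$ with the multiplicity of a direct summand in a compression of $M$. In particular, it is nonnegative there.

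\begin{prp}\label{prp:compress}
For every finite poset $\calP$, module $M$ and interval $I$, we have
\[
c_M(I)=\sum_{B\subseteq\Max I}(-1)^{|B|}\dim\Hom(V_{\up I\setminus\up B},M).
\]
If $\calP$ is a grid other than a chain or a ladder, then $c_M(I)=-1$ for some $M$ and $I$. So $c_M$ cannot be given by multiplicities, whatever compression is chosen.
\end{prp}

\begin{proof}
Each functor $\Hom(V_{\up I\setminus\up B},-)$ is exact on interval resolutions. So it suffices to show that for $M=V_J$ the right-hand side is $1$ if $I\subseteq J$, and $0$ otherwise. By Lemma~\ref{lem:hom}, it is the sum of $(-1)^{|B|}$ over the pairs $(B,K)$, where the interval $K$ is a downset of $\up I$ and an upset of $J$, and $B\subseteq(\Max I)\setminus K$. The terms for a fixed $K$ cancel unless $\Max I\subseteq K$, and Lemma~\ref{lem:unique} gives the claim.

A grid as in the statement has a least element and an antichain $\{b_1,b_2,b_3\}$. Let $I:=\dn\{b_1,b_2,b_3\}$, and take distinct lines $\ell_1,\ell_2,\ell_3$ in $\kk^2$. Let $M$ be $\kk^2/\ell_i$ at $b_i$, be $\kk^2$ on the rest of $I$, and be zero elsewhere, with the canonical maps. Evaluation at the least element identifies $\Hom(V_{\calP\setminus\up B},M)$ with the subspace $\bigcap_{b_i\in B}\ell_i$ of $\kk^2$. Hence $c_M(I)=2-3=-1$.
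\end{proof}

\section{Discussion}

We have determined the interval resolution global dimension of every finite product of totally ordered sets (Theorem~\ref{thm:main} and Section~\ref{sec:infinite}). Two related questions are not settled here.
\begin{enumerate}
\item For which other graded posets does the formula $\lambda_2+\lambda_3-2$ hold? Our proof of Theorem~\ref{thm:sperner} relies on the freedom to reorder the factors, and does not apply to a poset with just one symmetric chain decomposition.
\item For a general connected poset $\calQ$, Theorem~\ref{thm:stable} gives the stable value exactly, but places the point of stabilization only between $h+2$ and $2h$. Is there a simple description of this point in terms of $\calQ$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Aoki}
Toshitaka Aoki.
\newblock Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory.
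\newblock {\em arXiv preprint arXiv:2609.15927}, 2026.

\bibitem{AT}
Toshitaka Aoki and Shunsuke Tada.
\newblock On preservation of relative resolutions for poset representations.
\newblock {\em arXiv preprint arXiv:2506.21227}, 2025.

\bibitem{Asa}
Hideto Asashiba.
\newblock Relative Koszul coresolutions and relative Betti numbers.
\newblock {\em Journal of Pure and Applied Algebra}, 229, 2025.

\bibitem{AENY}
Hideto Asashiba, Emerson~G. Escolar, Ken Nakashima, and Michio Yoshiwaki.
\newblock Approximation by interval-decomposables and interval resolutions of persistence modules.
\newblock {\em Journal of Pure and Applied Algebra}, 227(10):107397, 2023.

\bibitem{BBH}
Benjamin Blanchette, Thomas Br\"ustle, and Eric~J. Hanson.
\newblock Homological approximations in persistence theory.
\newblock {\em Canadian Journal of Mathematics}, 76(1):66--103, 2024.

\bibitem{BDHS}
Benjamin Blanchette, Justin Desrochers, Eric~J. Hanson, and Luis Scoccola.
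\newblock Stabilization of the spread-global dimension.
\newblock {\em arXiv preprint arXiv:2506.01828}, 2025.

\bibitem{BOO}
Magnus~Bakke Botnan, Steffen Oppermann, and Steve Oudot.
\newblock Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions.
\newblock {\em arXiv preprint arXiv:2107.06800}, 2021.

\bibitem{BTK}
N.~G. de~Bruijn, C.~van Ebbenhorst~Tengbergen, and D.~Kruyswijk.
\newblock On the set of divisors of a number.
\newblock {\em Nieuw Archief voor Wiskunde (2)}, 23:191--193, 1951.

\bibitem{CGRST}
Wojciech Chach\'olski, Andrea Guidolin, Isaac Ren, Martina Scolamiero, and Francesca Tombari.
\newblock Koszul complexes and relative homological algebra of functors over posets.
\newblock {\em Foundations of Computational Mathematics}, 2024.

\bibitem{EHIS}
Karin Erdmann, Thorsten Holm, Osamu Iyama, and Jan Schr\"oer.
\newblock Radical embeddings and representation dimension.
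\newblock {\em Advances in Mathematics}, 185(1):159--177, 2004.

\bibitem{GK}
Curtis Greene and Daniel~J. Kleitman.
\newblock Strong versions of Sperner's theorem.
\newblock {\em Journal of Combinatorial Theory, Series A}, 20(1):80--88, 1976.

\bibitem{Lub}
David Lubell.
\newblock A short proof of Sperner's lemma.
\newblock {\em Journal of Combinatorial Theory}, 1:299, 1966.

\end{thebibliography}

\end{document}
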